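\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mn}{\mathcal M_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
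\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Holes along the boundary of polynomial root closures]
{Holes along the boundary of root closures\\of bounded-height integer polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mn$ be the connectedness locus of $n$ equally spaced collinear similarities. Outside the closed unit disc it coincides with the closure of the roots of integer polynomials of height at most $n-1$. For $n=2$, Calegari, Koch and Walker conjectured that every non-real boundary point is a limit of holes. For each $n$, one algebraic boundary point with this property has been found by finite certificates. We prove that, for every $n\ge10$, all non-real boundary points with $|\Re c|\ge3/5$ are limits of holes. For large $n$ we prove the same for all non-real boundary points whose real part avoids an explicit set of length $O(1/n)$. The holes come from a point of the difference attractor that has two addresses for all nearby parameters of the locus. Passing through this point superimposes the locus on a rotated copy of itself, and repeated passages close a loop. The proofs use no computer verification. The original case $n=2$ is not settled here.
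\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $n\ge2$ be an integer and put $h:=n-1$. The \emph{connectedness locus} $\Mn$ consists of the parameters $c\in\C$ with $|c|>1$ for which the maps $z\mapsto j+z/c$, $0\le j\le h$, have a connected attractor. A \emph{hole} is a bounded component of $\{|c|>1\}\setminus\Mn$. A point of $\Mn$ is a \emph{limit of holes} if each of its neighborhoods contains a hole. Boundaries are taken relative to $\{|c|>1\}$. We prove two theorems.

\begin{theorem}[Holes along the boundary]\label{thm:main}
Let $n\ge10$. Every point $c\in\partial\Mn\setminus\R$ with $|\Re c|\ge3/5$ is a limit of holes.
\end{theorem}

Boundary points satisfy $|c|\ge\sqrt n$. Theorem~\ref{thm:main} therefore covers the entire boundary in every non-real direction with $|\cos\arg c|\ge3/(5\sqrt n)$. For large $n$ we also cover almost all of the remaining strip.

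\begin{theorem}[Large heights]\label{thm:large}
There are absolute constants $C$ and $n_0$ with the following property. If $n\ge n_0$, then every point $c\in\partial\Mn\setminus\R$ satisfying
\begin{equation}\label{eq:bands}
  \bigl|\,2n^i|\Re c|-1\,\bigr|>\frac Cn\qquad\text{for all integers }i\ge0
\end{equation}
is a limit of holes. In particular, this holds for $c=\pm\sqrt{-n}$.
\end{theorem}

The real parts of the non-real boundary points fill an interval of length at least $2\sqrt n$, and \eqref{eq:bands} excludes a set of total length $O(1/n)$.

Both theorems are statements about polynomial roots. Let $\mathcal Z_h$ be the closure of the set of roots of nonzero integer polynomials with coefficients in $[-h,h]$. By \cite[Proposition~5.2]{E}, $\mathcal Z_h$ is the union of $\Mn$, its image under $c\mapsto1/c$, the unit circle and the origin. Thus complementary components of $\mathcal Z_h$ accumulate at all the points above and at their reciprocals.

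The locus $\mathcal M_2$ was introduced by Barnsley and Harrington \cite{BH}, who saw holes in its pictures. Bandt \cite{Bandt} proved that one of them is genuine. Calegari, Koch and Walker \cite{CKW} found an algebraic boundary point at which holes accumulate, and conjectured that holes accumulate at every non-real boundary point \cite[Section~9]{CKW}. Espigul\'e, Juher and Salda\~na \cite{EJS} conjectured that holes exist for every $n$. Espigul\'e \cite{Eholes} proved this by constructing, for each $n\ge3$, a sequence of holes converging to one algebraic point, which has $1/4<\Re c<1/2$. These constructions certify particular loops in the locus and transport them by renormalization.

The interior is better understood. It is dense in the non-real part of $\Mn$ \cite{CKW,EJS,EJ,E}, and Kewarth \cite{Kewarth} proved that non-real polynomial roots are interior and that $\partial\Mn$ has zero area. Those results produce points of the locus near a given parameter. A hole requires a loop in the locus together with an enclosed parameter at which \emph{no} admissible power series vanishes.

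Our loops enclose boundary points, and this has a consequence for accessibility. Silvestri and P\'erez \cite{SP} gave conditions under which a point of $\partial\mathcal M_2$ can be reached from the complement. Call a boundary point \emph{buried} if it lies on the boundary of no complementary component.

\begin{corollary}[Buried points]\label{cor:buried}
For $n\ge10$, the buried points form a dense $G_\delta$ subset of $\{c\in\partial\Mn\setminus\R:|\Re c|>3/5\}$.
\end{corollary}

The source of the holes is an identity between power series. Write $\lambda=1/c$. Then $c\in\Mn$ exactly when $F(\lambda)=0$ for some series $F(z)=1+F_1z+F_2z^2+\cdots$ with integer coefficients in $[-h,h]$. If $F_1<0$, the two series
\[
  nz+F(z)\qquad\text{and}\qquad nz-zF(z)
\]
again have coefficients in $[-h,h]$, and both take the value $n\lambda$ at $\lambda$. The coincidence survives when $\lambda$ moves within the locus, although $F$ changes. Near $n\lambda$, the difference attractor therefore contains two copies of the local picture of the locus, which differ by the factor $-\lambda$. We show that this doubled picture reappears on the boundary of the locus at smaller scales, where it can be doubled again. After finitely many steps the copies surround a boundary point.

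We do not prove the full conjecture for any $n$. The cases $n\le9$, and the parameters excluded in the two theorems, remain open; Remark~\ref{rem:limits} describes the obstruction.

The proof is organized as follows. Section~\ref{sec:prelim} sets up addresses and local coordinates. Section~\ref{sec:touching} shows that suitable boundary points of the difference attractor are reproduced densely in the boundary of the locus. This is related to the asymptotic similarity at landmark points proved by Solomyak \cite{Solomyak}, but it starts from points touched by a disc in the complement. Section~\ref{sec:linked} supplies the continua from which loops are assembled, and Section~\ref{sec:doubling} proves the doubling criterion (Theorem~\ref{thm:criterion}). Section~\ref{sec:proofs} constructs the double points and completes the proofs.

\section{Addresses and local coordinates}\label{sec:prelim}

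From now on $n\ge10$. We use the variable $\lambda=1/c$ and put $M:=\{1/c:c\in\Mn\}$.

\subsection{Words and marked series}

A power series $H=\sum_{k\ge0}H_kz^k$ is \emph{admissible} if its coefficients are integers in $[-h,h]$. It is \emph{marked} if in addition $H_0=1$. The admissible series form a compact space $\cA$ under coefficientwise convergence. Put
\[
  D(\lambda):=\{H(\lambda):H\in\cA\},\qquad
  \cF(\lambda):=\{F\text{ marked}:F(\lambda)=0\}.
\]
The set $D(\lambda)$ is the difference attractor, and $H\in\cA$ is an \emph{address} of $H(\lambda)$. By \cite[Corollary~2.6]{E}, $\lambda\in M$ if and only if $\cF(\lambda)\ne\varnothing$. We call $\lambda$ \emph{simple} if $\cF(\lambda)$ has exactly one element. If $\lambda_k\to\lambda$ and $x_k\to x$, then every limit of addresses of $x_k$ in $D(\lambda_k)$ is an address of $x$ in $D(\lambda)$. We refer to this fact as \emph{semicontinuity}.

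A \emph{word} $u$ of length $|u|=m$ is a list of $m$ admissible coefficients, also regarded as a polynomial of degree less than $m$. It is marked if $u_0=1$. We write $H|m$ for the prefix of $H$ of length $m$, $[u]\subset\cA$ for the set of series beginning with $u$, and $u*v:=u+z^{|u|}v$ for concatenation. Set
\[
  D_u(\lambda):=u(\lambda)+\lambda^{|u|}D(\lambda),\qquad
  y_u(\lambda):=-\lambda^{-|u|}u(\lambda).
\]
Then $u*H$ vanishes at $\lambda$ exactly when $H(\lambda)=y_u(\lambda)$, and
\begin{equation}\label{eq:concat}
  y_{u*v}(\lambda)=\lambda^{-|v|}\bigl(y_u(\lambda)-v(\lambda)\bigr).
\end{equation}

Since $M$ is invariant under conjugation and under $\lambda\mapsto-\lambda$, we work with
\[
  \Gamma:=\{\lambda\in\partial M:\Re\lambda>0,\ \Im\lambda>0\}.
\]
The annulus $1<|c|<\sqrt n$ is interior to $\Mn$ \cite[Lemma~2.7]{E}, and non-real points of $\Mn$ satisfy $|c|<1+\sqrt h$ (\cite[Proposition~A.2]{EJ}; see \cite[Section~6]{E}). For $\lambda\in\Gamma$ we thus have
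\begin{equation}\label{eq:bounds}
  \sqrt n\le|c|<1+\sqrt h,\qquad
  \frac{2h|\lambda|^3}{1-|\lambda|}\le\frac{2(\sqrt n+1)}n<1.
\end{equation}
The second inequality gives the following \emph{gap principle}: two distinct addresses of one point cannot agree at both of the two indices that follow their first disagreement.

The next lemma uses the Jensen argument of \cite{BBBP}, in the form given in \cite{Kewarth}, with twice the coefficient bound.

\begin{lemma}[Simple zeros]\label{lem:simple}
Let $\lambda\in\Gamma$. A nonzero power series with integer coefficients in $[-2h,2h]$ has no multiple zero at $\lambda$. Consequently, if $F,\widetilde F\in\cF(\lambda)$ and $F'(\lambda)=\pm\lambda^l\widetilde F'(\lambda)$ for some $l\in\Z$, then $F=\widetilde F$.
\end{lemma}

\begin{proof}
We may assume that the constant coefficient is nonzero. A multiple zero at $\lambda$ gives one at $\overline\lambda$. Jensen's formula and Parseval's identity on the circle $|z|^2=4/5$ then yield
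\[
  \frac{16n^2}{25}\le\frac{16}{25|\lambda|^4}\le(1+16h^2)^{1/2}<4n,
\]
which is false. For the second assertion we may assume $l\ge0$. The series $F\mp z^l\widetilde F$ has a multiple zero at $\lambda$, so it vanishes identically. Since both series are marked, $l=0$ and $F=\widetilde F$.
\end{proof}

\begin{lemma}[Linearization]\label{lem:linear}
Let $\lambda_k\to\lambda\in\Gamma$. Let $u_k$ be marked words of lengths $m_k\to\infty$ that converge to a series $F$, and suppose that $y_{u_k}(\lambda_k)\to y$. Then $F\in\cF(\lambda)$, the number $a:=F'(\lambda)$ is nonzero, and
\begin{equation}\label{eq:linear}
  y_{u_k}(\lambda_k+\lambda_k^{m_k}t)\longrightarrow y-at
\end{equation}
locally uniformly in $t$. Fix an open disc $\Delta\supset(y-D(\lambda))/a$. For all large $k$ and every $H\in\cA$, there is a unique $t_k(H)\in\Delta$ such that $u_k*H$ vanishes at $\lambda_k+\lambda_k^{m_k}t_k(H)$. The maps $t_k$ are continuous and converge uniformly to $H\mapsto(y-H(\lambda))/a$.
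\end{lemma}

\begin{proof}
Since $u_k(\lambda_k)\to0$, we have $F(\lambda)=0$, and $a\ne0$ by Lemma~\ref{lem:simple}. For bounded $t$,
\[
  u_k(\lambda_k+\lambda_k^{m_k}t)=u_k(\lambda_k)+\lambda_k^{m_k}t\,(a+o(1)),
  \qquad(1+\lambda_k^{m_k-1}t)^{m_k}\to1.
\]
This proves \eqref{eq:linear}. The remaining assertions follow from Rouch\'e's theorem, because $H(\lambda_k+\lambda_k^{m_k}t)\to H(\lambda)$ uniformly in $H\in\cA$ and $t\in\overline\Delta$.
\end{proof}

\subsection{Faces of the difference attractor}

For a unit vector $\xi$, the \emph{$\xi$-face} of a compact set is the subset on which $\Re(\overline\xi z)$ is maximal. Points of faces of $D(\lambda)$ are called \emph{extremal}. Maximizing term by term, we see that $H(\lambda)$ lies in the $\xi$-face if and only if
\begin{equation}\label{eq:face}
  H_k=h\sgn\Re(\overline\xi\lambda^k)\qquad\text{whenever }\lambda^k\not\perp\xi.
\end{equation}
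The same observation underlies the convexity classification in \cite[Section~3]{E}.

\begin{lemma}[Faces]\label{lem:faces}
Let $\lambda\in\Gamma$.
\begin{enumerate}
\item An extremal point has exactly one address, and this address has no two consecutive zero coefficients.
\item Suppose $\arg\lambda\notin\pi\mathbb Q$. If $\xi\perp\lambda^k$ for some $k\ge0$, the $\xi$-face is a translate of $\lambda^k\{-h,\ldots,h\}$. All other faces are points.
\item Suppose $\arg\lambda\in\pi\mathbb Q$. Let $s\ge3$ be the least positive integer with $\lambda^s\in\R$, and put $E:=D(|\lambda|^s)$. Then $\conv D(\lambda)$ is a polygon, and each face is a point or a translate of some $\lambda^kE$. The set $E$ is a Cantor set. If it contains a translate of $\beta E$ with $\beta\ne0$, then $\beta=\pm\lambda^l$ for some integer $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $\lambda$ nor $\lambda^2$ is real, so the indices left free by \eqref{eq:face} are at least three apart. The gap principle gives (i). The descriptions of the faces follow from \eqref{eq:face}, and in (iii) the convex hull is a sum of segments in finitely many directions.

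By \eqref{eq:bounds}, the first-level pieces of $E$ have disjoint convex hulls. The gaps between them have equal length and are the largest gaps of $E$. Suppose that $E$ contains a translate of $\beta E$; then $\beta$ is real. After dividing $\beta$ by a power of $|\lambda|^s$, we may assume that this translate meets two first-level pieces. Comparing largest gaps gives $|\beta|\ge1$, and comparing diameters gives $|\beta|\le1$.
\end{proof}

\section{Touching parameters and reproduced boundary points}\label{sec:touching}

Call $\lambda\in\Gamma$ a \emph{touching parameter} if it lies on the boundary of an open disc disjoint from $M$. We write $\tau$ for the unit vector pointing from $\lambda$ to the center of such a disc. Touching parameters are dense in $\Gamma$, as one sees by taking points of $M$ nearest to points of the complement.

\begin{lemma}[Local model]\label{lem:model}
Let $\lambda$ be a touching parameter.
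\begin{enumerate}
\item Let $F^{(k)}\in\cF(\lambda)$ and $m_k\to\infty$. Suppose that $F^{(k)}\to F$, that $y_{F^{(k)}|m_k}(\lambda)\to y$, and that $(\lambda/|\lambda|)^{m_k}\to\zeta$. Then $(y-D(\lambda))/F'(\lambda)$ contains $0$ and lies in the half-plane $\Re(\overline\tau\zeta t)\le0$. In particular, $y$ is extremal.
\item The set $\cF(\lambda)$ is finite. There is $\rho>0$ such that, for all large $m$ and all $|t|\le\rho$, every series in $\cF(\lambda+\lambda^mt)$ begins with $F|m$ for some $F\in\cF(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $y_{F^{(k)}|m_k}(\lambda)$ is the value of a tail of $F^{(k)}$, so $y\in D(\lambda)$. By Lemma~\ref{lem:linear}, every point $t$ of the indicated set is a limit of points $t_k$ with $\lambda+\lambda^{m_k}t_k\in M$. If $\Re(\overline\tau\zeta t)>0$, these parameters would eventually lie in the touching disc.

(ii) The extremal points form a compact set, and each of them lies in exactly one first-level piece $D_d(\lambda)$. Hence there is $\gamma>0$ such that each extremal point is at distance at least $\gamma$ from all the other first-level pieces. By (i) and compactness, there is $m_1$ such that $y_{F|k}(\lambda)$ is within $\gamma/2$ of an extremal point for all $F\in\cF(\lambda)$ and $k\ge m_1$. Since $y_{F|k}(\lambda)\in D_{F_k}(\lambda)$, we obtain
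\begin{equation}\label{eq:forced}
  \dist\bigl(y_{F|k}(\lambda),D_d(\lambda)\bigr)\ge\gamma/2
  \qquad(k\ge m_1,\ d\ne F_k).
\end{equation}
Thus $F|m_1$ determines $F$, and $\cF(\lambda)$ is finite.

Let $\lambda'=\lambda+\lambda^mt$ with $|t|\le\rho\le1$ and $m$ large. By semicontinuity, a series $\widetilde F\in\cF(\lambda')$ begins with $F|m_1$ for some $F\in\cF(\lambda)$. For $k\le m$ we have
\[
  (F|k)(\lambda')-(F|k)(\lambda)=O(\rho|\lambda|^m),\qquad
  (\lambda'/\lambda)^k=1+O(\rho m|\lambda|^m).
\]
Hence $y_{F|k}(\lambda')-y_{F|k}(\lambda)=O(\rho)$, uniformly in $k$ and $m$. Also $D_d(\lambda')\to D_d(\lambda)$ as $m\to\infty$. If $\rho$ is small, \eqref{eq:forced} forces $\widetilde F_k=F_k$ successively for $m_1\le k<m$.
\end{proof}

A point of $D(\lambda)$ can be seen in the local model provided its copies near the convex hull are not covered by other pieces.

\begin{definition}[Unobstructed points]\label{def:unobstructed}
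A word $u$ of length $k$ is an \emph{upper word} at $\lambda$ if $u_l=h\sgn\Im\lambda^{l-k}$ for every $l<k$ with $\lambda^{l-k}\notin\R$. A point $x\in D(\lambda)$ is \emph{unobstructed} if, for every upper word $u$, all addresses of $u(\lambda)+\lambda^{|u|}x$ begin with $u$.
\end{definition}

If $\xi\perp\lambda^k$ and $H(\lambda)$ lies in the $\xi$-face, then \eqref{eq:face} shows that $H|k$ or $-H|k$ is an upper word. A point $x$ of maximal imaginary part in $D(\lambda)$ is unobstructed, since $u(\lambda)+\lambda^{|u|}x$ is then extremal.

\begin{proposition}[Reproduction of boundary points]\label{prop:copy}
Let $\lambda$ be a touching parameter and let $x\in\partial D(\lambda)$ be unobstructed. There are a sign $\eps$, parameters $\lambda_k\in\Gamma$ with $\lambda_k\to\lambda$, and marked words $u_k$ with $|u_k|\to\infty$, such that
\[
  y_{u_k}(\lambda_k)\longrightarrow\eps x
\]
and every series in $\cF(\lambda_k)$ begins with $u_k$.
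\end{proposition}

\begin{proof}
Write $\cF(\lambda)=\{F^1,\ldots,F^r\}$ and $a_i:=(F^i)'(\lambda)$. Let $m\to\infty$ along a sequence on which $(\lambda/|\lambda|)^m\to\zeta$ and $y_{F^i|m}(\lambda)\to y_i$ for every $i$. By Lemma~\ref{lem:model}, each of the sets
\[
  T_i:=(y_i-D(\lambda))/a_i
\]
has $0$ in its face in the direction $\tau\overline\zeta$. Let $\rho$ be as in that lemma.

We claim that, for a suitable sequence, there are an index $i$, a word $u$ and a sign $\eps$ such that $\eps u$ is an upper word and
\begin{equation}\label{eq:isolated}
  (y_i-D_u(\lambda))/a_i\subset B(0,\rho)\setminus\bigcup_{j\ne i}T_j.
\end{equation}

Suppose first that $\arg\lambda\notin\pi\mathbb Q$. Then $\zeta$ can be any unit vector. Choose it so that $\tau\overline\zeta$ is orthogonal to no $\lambda^k/a_i$. The corresponding faces of the $T_i$ are all $\{0\}$, so their faces lie in $B(0,\rho)$ for an open arc of directions. For each direction in this arc, consider the set of indices $i$ for which the support function of $T_i$ is largest. Near a direction where this set has the fewest elements, it is constant. Let it equal $I$ on the open arc $J$.

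If $i,j\in I$, then $\conv T_i$ and $\conv T_j$ have the same support function on $J$, and therefore the same faces in these directions. The arc $J$ contains a direction orthogonal to some $\lambda^k/a_i$. By Lemma~\ref{lem:faces}(ii), comparison of the two faces gives $\lambda^k/a_i=\pm\lambda^l/a_j$ for some $l$. Lemma~\ref{lem:simple} now shows that $i=j$. Thus $I=\{i\}$.

Choose a direction in $J$ in which the face of $T_i$ is a single point $t_1$. Then $t_1$ belongs to the open set on the right of \eqref{eq:isolated}. Approximate this direction by directions orthogonal to $\lambda^k/a_i$ with $k\to\infty$. The corresponding faces converge to $t_1$. For large $k$, the common prefix $u$ of length $k$ of their addresses satisfies the claim.

Suppose next that $\arg\lambda\in\pi\mathbb Q$. The sets $\conv T_i$ are polygons. Rotate their common supporting line about $0$ until it contains a side of one of them, say $\conv T_i$. The resulting line $L$ still supports every $T_j$, and $T_i\cap L$ is a Cantor set containing $0$. If $T_i\cap L\cap B(0,\rho)$ were covered by the other sets $T_j$, then by Baire's theorem some face $T_j\cap L$ with $j\ne i$ would contain a translate of $\lambda^kE/a_i$ for some $k$. Lemma~\ref{lem:faces}(iii) would give $a_i=\pm\lambda^la_j$, contrary to Lemma~\ref{lem:simple}. So some $t_1\in T_i\cap L$ belongs to the right side of \eqref{eq:isolated}. Take for $u$ a long prefix of the address of $y_i-a_it_1$, of a length $k$ for which $\lambda^k/a_i$ is parallel to $L$. This proves the claim.

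Put $k:=|u|$ and $w_m:=(F^i|m)*u$. By \eqref{eq:concat} and \eqref{eq:linear},
\[
  y_{w_m}(\lambda+\lambda^mt)\longrightarrow
  \Lambda(t):=\lambda^{-k}\bigl(y_i-a_it-u(\lambda)\bigr).
\]
Let $t_0:=\Lambda^{-1}(\eps x)$. Since $x$ is unobstructed, every sufficiently small closed disc $B$ about $t_0$ lies in $B(0,\rho)$, misses the sets $T_j$ with $j\ne i$, and misses the sets $(y_i-D_v(\lambda))/a_i$ with $|v|=k$ and $v\ne u$. By Lemma~\ref{lem:model}(ii) and \eqref{eq:linear}, for large $m$ and all $t\in B$, every series in $\cF(\lambda+\lambda^mt)$ begins with $w_m$.

As $\eps x\in\partial D(\lambda)$, there is $t'\in B$ with $\Lambda(t')\notin D(\lambda)$. Then $\lambda+\lambda^mt'\notin M$ for large $m$. On the other hand $t_0\in T_i$, so $\lambda+\lambda^mB$ meets $M$ for large $m$ by Lemma~\ref{lem:linear}. This disc therefore contains a point of $\Gamma$. Letting $B$ shrink to $t_0$ proves the proposition.
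\end{proof}

\begin{corollary}[Generic boundary parameters]\label{cor:generic}
Simple parameters are dense in $\Gamma$. Every straight line meets $\Gamma$ in a relatively nowhere dense set.
\end{corollary}

\begin{proof}
Fix $m$. The set of $\lambda\in\Gamma$ at which all series in $\cF(\lambda)$ have the same prefix of length $m$ is relatively open, by semicontinuity. It is dense by Proposition~\ref{prop:copy}, applied to a point of maximal imaginary part. Baire's theorem gives the first assertion.

Suppose that $\Gamma$ is contained in a line within some small disc centered at $\lambda\in\Gamma$. Each of the two open half-discs lies in $M$ or misses $M$, and at least one misses $M$. So $\lambda$ is a touching parameter, and we may form the sets $T_i$ as above. They are not contained in a line, so by Lemma~\ref{lem:linear} the other half-disc meets $M$ and hence lies in $M$. By Lemma~\ref{lem:model}(ii), the union of the $T_i$ then contains $\{|t|\le\rho:\Re(\overline\tau\zeta t)\le0\}$. Finitely many faces thus cover a segment, contradicting Lemma~\ref{lem:faces}.
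\end{proof}

\section{Linked maps and continua in the locus}\label{sec:linked}

Approximation in the Hausdorff metric does not preserve loops. We therefore record a connectivity property that the maps $t_k$ of Lemma~\ref{lem:linear} satisfy exactly. It is a variant of the common-zero argument of Bousch \cite{Bousch} and of Odlyzko and Poonen \cite{OP}. A word is regarded as an element of $\cA$ by appending zeros.

\begin{definition}[Linked maps]
A continuous map $\varphi:\cA\to\C$ is \emph{linked} if
\[
  \varphi(v*d)\in\varphi([v*e])
\]
for every word $v$, possibly empty, and all admissible digits $d,e$ with $|d-e|=1$.
\end{definition}

The maps $t_k$ are linked. Indeed, the parameter $\lambda'$ corresponding to $t_k(v*d)$ lies in $M$. For $F\in\cF(\lambda')$, the series $v*d+(e-d)z^{|v|}F$ belongs to $[v*e]$ and has the same value at $\lambda'$ as $v*d$. By uniqueness, $t_k$ takes the same value on these two series. Note also that if $\varphi$ is linked, then so is $H\mapsto\alpha\varphi(v*H)+\beta$ for any word $v$ and constants $\alpha,\beta$.

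Part (ii) below is a quantitative relative of Moore's theorem on triods \cite{Moore}.

\begin{lemma}[Connectedness and stable intersection]\label{lem:linked}
\leavevmode
\begin{enumerate}
\item If $\varphi$ is linked and $w$ is a nonempty word, then $\varphi([w])$ and $\varphi(\cA\setminus[w])$ are continua.
\item For every $\lambda_0\in\Gamma$ there is $\eta>0$ such that any two linked maps within uniform distance $\eta$ of $H\mapsto H(\lambda_0)$ have intersecting images.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\varphi([w])$ is the union of two disjoint compact sets. By uniform continuity, the image of each sufficiently deep subcylinder lies in one of them. For each word $v$, consecutive sets $\varphi([v*d])$ intersect. Induction on decreasing length shows that $\varphi([w])$ itself lies in one of the two sets. So it is connected.

For $0\le i<|w|$, let $S_i$ be the union of the sets $\varphi([(w|i)*d])$ with $d\ne w_i$. The terms with $d<w_i$, if there are any, form a chain of continua containing $\varphi(w|(i+1))$, and so do those with $d>w_i$. Thus $S_i$ is a continuum containing this point. It also contains $\varphi(w|i)$. If $w_i\ne0$, this point belongs to the term $d=0$; otherwise it equals $\varphi(w|(i+1))$. Hence $\bigcup_iS_i=\varphi(\cA\setminus[w])$ is connected.

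(ii) Let $x_0$ be a point of maximal imaginary part in $D(\lambda_0)$ whose address begins with $0$, and put $x_d:=x_0+d$ for $d=-1,0,1$. These points are extremal. By Lemma~\ref{lem:faces}(i) we can choose $\eta>0$ with $\dist(x_d,D_e(\lambda_0))>5\eta$ for all $e\ne d$. The closed discs $B_d:=\overline B(x_d,2\eta)$ are disjoint. Let $W$ be the tree formed by three equal vertical segments rising from the highest points of these discs, together with the horizontal segment joining their upper ends.

Let $\varphi$ be a linked map as in the statement. The continua $X_d:=\varphi([d])$, $d=-1,0,1$, all contain $\varphi(0)$. Each $X_d$ meets the interior of $B_d$, and misses $W$ and the other two discs. In an arbitrarily small neighborhood of $X_d$, choose a polygonal arc from $\varphi(0)$ to a first point of $B_d$. The union of the three arcs contains a tree that joins the three circles $\partial B_d$ and avoids $W$ and the open discs.

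If two such maps had disjoint images, we would obtain two such trees disjoint from each other. Join each of these two trees, and also $W$, to each of the three centers by a radius. This gives a plane graph with $K_{3,3}$ as a minor, which is impossible.
\end{proof}

\section{Persistent double points and the doubling criterion}\label{sec:doubling}

Call $\lambda_0\in\partial M$ a \emph{loop point} if every disc about $\lambda_0$ contains a continuum $Y\subset M$ such that a bounded component of $\C\setminus Y$ meets $\partial M$. That component then contains a point outside $M$, and with it a whole component of the complement of $M$. Hence the reciprocal of a loop point is a limit of holes. The loop points form a closed subset of $\partial M$.

\begin{definition}[Double polynomials]
Let $\lambda_0\in\Gamma$ be simple, with $\cF(\lambda_0)=\{F\}$. A polynomial $P\in\Z[z]$ is \emph{double at $\lambda_0$} if, for some $j\ge1$ and $\sigma\in\{-1,1\}$, the addresses of $P(\lambda_0)$ in $D(\lambda_0)$ are exactly
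\[
  P+F\qquad\text{and}\qquad P+\sigma z^jF.
\]
\end{definition}

This property persists. There is a disc $V_0$ about $\lambda_0$ such that, for every $\lambda\in V_0\cap M$, the addresses of $P(\lambda)$ are exactly
\begin{equation}\label{eq:persist}
  P+\widetilde F\quad\text{and}\quad P+\sigma z^j\widetilde F,
  \qquad\widetilde F\in\cF(\lambda).
\end{equation}
To see this, put $N_0:=\deg P+j+1$. By semicontinuity, every $\widetilde F\in\cF(\lambda)$ begins with $F|N_0$, which makes both series in \eqref{eq:persist} admissible. Conversely, an address $H$ of $P(\lambda)$ agrees with $P+F$ or $P+\sigma z^jF$ in its first $N_0$ coefficients. Then $H-P$ or $\sigma z^{-j}(H-P)$ is a marked series vanishing at $\lambda$.

\begin{theorem}[Doubling criterion]\label{thm:criterion}
Let $\lambda_0\in\Gamma$ be simple and let $P$ be double at $\lambda_0$. Suppose that $P(\lambda)$ is unobstructed in $D(\lambda)$ for every $\lambda\in\Gamma$ near $\lambda_0$. Then $\lambda_0$ is a loop point.
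\end{theorem}

We keep these hypotheses throughout the section, and shrink $V_0$ so that $P(\lambda)$ is unobstructed on $V_0\cap\Gamma$.

\begin{lemma}[The double point lies on the boundary]\label{lem:boundary}
Let $\lambda_1\in V_0\cap\Gamma$ be simple, with $\lambda_1^j\notin\R$. There is a disc $V_1\subset V_0$ about $\lambda_1$ such that $P(\lambda)\in\partial D(\lambda)$ for every touching parameter $\lambda\in V_1$.
\end{lemma}

\begin{proof}
Let $\lambda\in V_0$ be a touching parameter, put $\mu:=\sigma\lambda^j$, and let $\nu$ be a unit vector. Suppose that $P(\lambda)+r_k\nu\in D(\lambda)$ for some sequence $r_k\downarrow0$. Along a subsequence, addresses of these points converge to one of the series \eqref{eq:persist}. So there are marked series $F^{(k)}\to\widetilde F\in\cF(\lambda)$ such that $F^{(k)}(\lambda)=r_k\nu$ for all large $k$, or $F^{(k)}(\lambda)=r_k\nu/\mu$ for all large $k$.

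The series $F^{(k)}$ has a zero at $\lambda-(1+o(1))F^{(k)}(\lambda)/\widetilde F'(\lambda)$, and this zero is outside the touching disc. Consequently $\nu$ makes an angle of at least $\pi/2$ with one of the two vectors
\[
  -\tau\widetilde F'(\lambda),\qquad-\tau\mu\widetilde F'(\lambda).
\]
Let $a$ be the derivative at $\lambda_1$ of the unique series in $\cF(\lambda_1)$. By semicontinuity, if $V_1$ is small, these vectors are uniformly close to $-\tau a$ and $-\tau\sigma\lambda_1^ja$. The latter two make a fixed angle less than $\pi$. Taking $\nu$ along their bisector gives a contradiction. For this direction, $P(\lambda)+r\nu\notin D(\lambda)$ for all small $r>0$.
\end{proof}

The next lemma is the doubling step. At each stage, one passage through the double point produces one more word.

\begin{lemma}[Superposition]\label{lem:superpose}
Let $V_1$ be as in Lemma~\ref{lem:boundary}, let $\lambda_*\in V_1\cap\Gamma$, and let $F^*\in\cF(\lambda_*)$. Suppose that, along a sequence $m\to\infty$, the words $F^*|m$ end with a fixed word $b$ and $y_{F^*|m}(\lambda_*)\to y$. Then for every $N\ge0$ there are a sign $\eps$, parameters $\lambda_k\in\Gamma$ with $\lambda_k\to\lambda_*$, integers $m_k\to\infty$, and marked words $u_{k,0},\ldots,u_{k,N}$, such that:
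\begin{enumerate}
\item $u_{k,l}$ has length $m_k+lj$ and ends with $\eps\sigma^lb$;
\item $y_{u_{k,l}}(\lambda_k)\to\eps\sigma^ly$ as $k\to\infty$;
\item the words $u_{k,0},\ldots,u_{k,N}$ have a common prefix whose length tends to infinity with $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $N=0$ is the hypothesis. Assume the assertion for $N$. Every limit of the words $u_{k,l}$ belongs to $\cF(\lambda_*)$, so for large $k$ they all begin with $F|N_0$. Fix such a $k$ with $m_k>N_0+|b|$. Then
\[
  v_l:=P+u_{k,l}\quad(0\le l\le N),\qquad v_{N+1}:=P+\sigma z^ju_{k,N}
\]
are words. For $0\le l\le N+1$, the word $v_l$ has length $m_k+lj$ and ends with $\eps\sigma^lb$.

Choose a touching parameter $\lambda\in V_1$ within $1/k$ of $\lambda_k$, and so close to it that $|y_{u_{k,l}}(\lambda)-y_{u_{k,l}}(\lambda_k)|<1/k$ for all $l\le N$. By Lemma~\ref{lem:boundary} and Proposition~\ref{prop:copy}, there are a sign $\eps'$, a sequence of parameters $\lambda'\to\lambda$ in $\Gamma$, and corresponding marked words $w$ with $|w|\to\infty$ and $y_w(\lambda')\to\eps'P(\lambda)$. By \eqref{eq:concat}, the terms involving $P$ cancel in the limit:
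\[
  y_{w*\eps'v_l}(\lambda')\to\eps'y_{u_{k,l}}(\lambda)\quad(l\le N),\qquad
  y_{w*\eps'v_{N+1}}(\lambda')\to\eps'\sigma y_{u_{k,N}}(\lambda).
\]
Take a term of the sequence for which $|w|>k$, $|\lambda'-\lambda|<1/k$, and all these errors are less than $1/k$. Now let $k\to\infty$ along a subsequence on which $\eps'$ is constant. The parameters $\lambda'$ and the words $w*\eps'v_l$ give the assertion for $N+1$, with the sign $\eps\eps'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Choice of a base parameter.} Let $\eta$ be given by Lemma~\ref{lem:linked}(ii) at $\lambda_0$. Shrink $V_0$, as much as we wish, so that $|H(\lambda)-H(\lambda_0)|<\eta/3$ for all $H\in\cA$ and $\lambda\in V_0$. Choose an integer $L\ge j$ such that
\begin{equation}\label{eq:L}
  \frac{2h|\lambda|^{L-3}}{1-|\lambda|}<\frac\eta3\qquad(\lambda\in\Gamma).
\end{equation}
By Corollary~\ref{cor:generic}, there is a simple $\lambda_1\in V_0\cap\Gamma$ with $\lambda_1^l\notin\R$ for $1\le l\le L$. Choose $V_1$ as in Lemma~\ref{lem:boundary}, and $\delta\in(0,1)$, so that
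\begin{equation}\label{eq:angles}
  \dist(\arg\lambda^l,\pi\Z)>\delta\qquad(\lambda\in V_1,\ 1\le l\le L).
\end{equation}
By the same corollary, there is a touching parameter $\lambda_*\in V_1$ with $\lambda_*^{jl}\notin\R$ for $1\le l\le2\pi/\delta$. The rotation $\omega:=\sigma(\lambda_*/|\lambda_*|)^j$ has infinite order or order greater than $2\pi/\delta$. Fix $N$ such that $1,\omega,\ldots,\omega^N$ divide the unit circle into arcs of length at most $\delta$.

\emph{Copies facing in all directions.} Take $F^*\in\cF(\lambda_*)$. Along a subsequence, the words $F^*|m$ end with a fixed word $b$ of length $Nj$, and $y_{F^*|m}(\lambda_*)\to y$. By Lemma~\ref{lem:model}(i), the point
\[
  b(\lambda_*)+\lambda_*^{Nj}y=\lim y_{F^*|(m-Nj)}(\lambda_*)
\]
is extremal. Apply Lemma~\ref{lem:superpose}, and let $b^l$ be the suffix of $b$ of length $lj$. Truncating all the words to length $m_k$, we obtain from \eqref{eq:concat}
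\[
  y_{u_{k,l}|m_k}(\lambda_k)\longrightarrow
  z_l:=\eps\sigma^l\bigl(b^l(\lambda_*)+\lambda_*^{lj}y\bigr).
\]
By \eqref{eq:face}, there is a unit vector $\xi_0$ such that $z_l$ lies in the face of $D(\lambda_*)$ in the direction $\xi_l:=\omega^l\xi_0$, for $0\le l\le N$. Let $H^l$ be the address of $z_l$.

By Lemma~\ref{lem:superpose}(iii), along a subsequence the $N+1$ sequences of truncated words converge to one series. Let $a$ be its derivative at $\lambda_*$. Use the coordinate $s$ in parameter space defined by $\lambda=\lambda_k-\lambda_k^{m_k}s/a$. In this coordinate the boundary point $\lambda_k$ is $0$. By Lemma~\ref{lem:linear}, the set $M$ contains the images of linked maps $\varphi_{k,l}$ such that
\begin{equation}\label{eq:phi}
  \varphi_{k,l}(H)\longrightarrow H(\lambda_*)-z_l\qquad\text{uniformly on }\cA.
\end{equation}
For a large integer $K$, independent of $k$, put
\[
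  Y_{k,l}:=\varphi_{k,l}\bigl(\cA\setminus[H^l|K]\bigr).
\]
These sets are continua by Lemma~\ref{lem:linked}(i). As $k\to\infty$, the set $Y_{k,l}$ converges to a compact subset of the half-plane $\Re(\overline{\xi_l}s)\le0$. The limit does not contain $0$, because $z_l$ has only one address. So, for large $k$,
\begin{equation}\label{eq:sector}
  Y_{k,l}\subset\{s\ne0:\text{the angle between $s$ and $-\xi_l$ is less than }2\pi/3\}.
\end{equation}

\emph{Neighboring copies intersect.} Suppose that $\xi_l$ and $\xi_{l'}$ make an angle of at most $\delta$. By \eqref{eq:face}, the addresses $H^l$ and $H^{l'}$ can differ at an index $i$ only if $\lambda_*^i$ is orthogonal to a direction in the closed arc between $\xi_l$ and $\xi_{l'}$. By \eqref{eq:angles}, two such indices are more than $L$ apart. Let $i$ be the first index of disagreement, or $i=0$ if there is none. Then
\[
  z_l-z_{l'}=(H^l_i-H^{l'}_i)\lambda_*^i+\lambda_*^{i+3}e,
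  \qquad|e|<\eta/3,
\]
by \eqref{eq:L}. Let $v$ be the word consisting of $i$ zeros, the digit $H^l_i$, and two more zeros. Define $v'$ in the same way from $H^{l'}_i$. By \eqref{eq:phi}, the linked maps
\[
  H\mapsto\frac{\varphi_{k,l}(v*H)+z_l-v(\lambda_*)}{\lambda_*^{i+3}},
  \qquad
  H\mapsto\frac{\varphi_{k,l'}(v'*H)+z_l-v(\lambda_*)}{\lambda_*^{i+3}}
\]
converge uniformly to $H(\lambda_*)$ and $H(\lambda_*)+e$, respectively. Lemma~\ref{lem:linked}(ii) shows that $\varphi_{k,l}([v])$ meets $\varphi_{k,l'}([v'])$ for large $k$. By Lemma~\ref{lem:faces}(i), $v$ is not a prefix of $H^l$ and $v'$ is not a prefix of $H^{l'}$. Choose $K$ larger than the lengths of these finitely many words. Then $Y_{k,l}\cap Y_{k,l'}\ne\varnothing$ for large $k$.

\emph{The loop.} For large $k$, the union $Y:=\bigcup_lY_{k,l}$ is therefore a continuum in $M$ that avoids $0$. Suppose that $0$ lay in the unbounded component of its complement. Then $\arg s$ would have a continuous branch on $Y$.

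List the directions $-\xi_l$ in cyclic order, with arguments $\theta_0\le\theta_1\le\cdots\le\theta_{N+1}=\theta_0+2\pi$, so that the first is listed twice and consecutive differences are at most $\delta$. By \eqref{eq:sector}, the continuum belonging to $\theta_r$ carries a branch of the argument with values within $2\pi/3$ of $\theta_r$. This branch differs from the global one by a constant. At a common point of two consecutive continua, the two local branches differ by less than $4\pi/3+\delta<2\pi$, so they agree. All the constants are therefore equal. But the first and last local branches differ by $2\pi$, a contradiction.

Thus $Y$ separates the boundary point $\lambda_k$ from infinity. For large $k$ it lies in $V_0$, which was arbitrarily small.
\end{proof}

\section{Proofs of the accumulation theorems}\label{sec:proofs}

\subsection{Real coordinates and unobstructed points}

For $\lambda=1/c\in\Gamma$ put $p:=2\Re c>0$ and $q:=|c|^2\ge n$, so that $1-p\lambda+q\lambda^2=0$. We use a version of the coordinates of \cite{EJS,EJ}. For $x\in\C$, for a series $H$ with bounded real coefficients, and for $k\in\Z$, set
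\[
  \ell(x):=\frac{\Im x}{q\Im\lambda},\qquad
  \ell_k(H):=\ell\Bigl(\sum_{i\ge1}H_{k+1+i}\lambda^i\Bigr),\qquad
  A:=\max_{x\in D(\lambda)}\ell(x),
\]
where $H_i=0$ for $i<0$. Then $\ell_{-1}(H)=\ell(H(\lambda))$, and the quadratic equation for $\lambda$ gives
\begin{equation}\label{eq:recurrence}
  \ell_k(H)=p\,\ell_{k-1}(H)-q\,\ell_{k-2}(H)+H_k.
\end{equation}
If $H(\lambda)=0$, then $\ell_k(H)=0$ for all $k<0$. If the coefficients of $H$ of index at least $k+2$ are admissible, then $|\ell_k(H)|\le A$. Finally,
\begin{equation}\label{eq:A}
  A\le\frac h{(|c|-1)^2}\le\frac{\sqrt n+1}{\sqrt n-1}<2,
  \qquad\text{and}\qquad
  A\le\frac h{h-p}\quad\text{if }p<h.
\end{equation}
The first bound follows from $|\sin i\theta|\le i|\sin\theta|$. The second follows from $qA\le h+pA+A$, which is a consequence of \eqref{eq:recurrence}.

\begin{lemma}[Points near the top are unobstructed]\label{lem:unobstructed}
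If $\lambda\in\Gamma$, $x\in D(\lambda)$ and $A-\ell(x)<\min\{1,p\}$, then $x$ is unobstructed.
\end{lemma}

\begin{proof}
Put $U_i:=\Im c^{i+1}/\Im c$. Then $U_0=1$, $U_1=p$, and
\[
  U_{i+1}=pU_i-qU_{i-1},\qquad
  U_i^2-U_{i+1}U_{i-1}=U_i^2-pU_iU_{i-1}+qU_{i-1}^2=q^i.
\]
Let $u$ be an upper word of length $k$, and suppose that an address of $u(\lambda)+\lambda^kx$ begins with a different word $v$ of that length. Put $e_i:=u_{k-i}-v_{k-i}$ for $1\le i\le k$. Then $x+\sum_ie_ic^i\in D(\lambda)$, and $e_i\Im c^i\ge0$ for each $i$. Applying $\ell$ gives
\[
  \sum_{i=1}^k|e_iU_{i-1}|\le A-\ell(x)<\min\{1,p\}.
\]
In particular $e_i=0$ for $i\le2$. Let $N\ge3$ be the largest index with $e_N\ne0$.

If $e_{N-1}\ne0$, then $N\ge4$ and $|U_{N-1}|,|U_{N-2}|<1$. This gives $q^{N-1}<1+p+q$, which is false. If $e_{N-2}\ne0$, then $N\ge5$ and $|U_{N-1}|+|U_{N-3}|<\min\{1,p\}$. The recurrence gives $|U_{N-2}|<q$, and hence $q^{N-2}<q^2+1$, which is also false. So $e_{N-1}=e_{N-2}=0$. Comparison with an address that begins with $u$ now contradicts the gap principle.
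\end{proof}

\subsection{The double point \texorpdfstring{$n/c$}{n/c}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that every $\lambda\in\Gamma$ with $p>23/20$ is a loop point. By symmetry this implies the theorem. By Corollary~\ref{cor:generic}, we may assume that $\lambda$ is simple, with $\cF(\lambda)=\{F\}$. We apply Theorem~\ref{thm:criterion} to $P(z):=nz$.

First, $A<p$. For $p\ge2$ this is the first bound in \eqref{eq:A}. For $23/20<p<2$ it follows from the second, since $h(p-1)\ge9(p-1)>p^2$. As $\ell_1(F)=p+F_1\le A$, we get $F_1\le-1$. Hence $nz+F$ and $nz-zF$ are both addresses of $n\lambda$.

Let $H$ be any address of $n\lambda$, and put $V:=H-nz$. Then $V(\lambda)=0$, $V_1\le-1$, and all other coefficients of $V$ are admissible. Therefore
\[
  |V_0|=|\ell_0(V)|<2,\qquad|pV_0+V_1|=|\ell_1(V)|<2.
\]
The value $V_0=-1$ is impossible because $p>1$. If $V_0=0$, then $V_1=-1$, so $-V/z$ is marked and $V=-zF$. If $V_0=1$, then \eqref{eq:bounds} and $n\ge10$ give
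\[
  -V_1<p+2<4+2\sqrt h\le n.
\]
So $V$ is marked and $V=F$. Thus $P$ is double at $\lambda$.

Finally, the function $r\mapsto h/(r-1)^2-n/r^2$ decreases on $(1,n]$. At every parameter of $\Gamma$ near $\lambda$ we therefore have
\[
  A-\ell(n\lambda)\le\frac h{(|c|-1)^2}-\frac n{|c|^2}\le\frac2{\sqrt n-1}<1<p.
\]
Lemma~\ref{lem:unobstructed} and Theorem~\ref{thm:criterion} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:buried}]
Let $\Omega$ be a complementary component of $M$, and take a disc about a loop point so small that it does not contain $\Omega$. The disc contains a continuum in $M$ that encloses a boundary point. This continuum separates the enclosed point from $\Omega$, so that point is not in $\partial\Omega$. By the preceding proof, $\partial\Omega$ is thus nowhere dense in the part of the boundary under consideration. There are countably many components, and Baire's theorem applies.
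\end{proof}

\subsection{Double points near the imaginary axis}

When $p$ is small, the coefficient $F_1$ vanishes and $nz+F$ is not admissible. We use the first nonzero coefficient of odd index instead.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Implied constants below are absolute. We choose $C$ large in terms of them, and then $n$ large in terms of $C$. By the proof of Theorem~\ref{thm:main}, among the points of $\Gamma$ we need only consider those with $p<6/5$. For $F\in\cF(\lambda)$ we have $\ell_2(F)=p\,\ell_1(F)-q+F_2$, so $q\le h+(1+p)A$. Together with \eqref{eq:A} this gives
\begin{equation}\label{eq:sizes}
  q=n+O(p),\qquad A\le1+O(p/n),\qquad S:=\frac h{q+p-1}=1-O(p/n).
\end{equation}

We need the following form of the covering rectangle of \cite{EJS}. Run the recurrence \eqref{eq:recurrence} along a marked word, starting from $\ell_{-2}=\ell_{-1}=0$. Then \emph{the last two values cannot both have modulus less than $S$}. Otherwise the same would hold at all nearby parameters. Since $(p+q)S=h+S$ and $S>1/2$, at each of them the word could be extended to a marked series with all later values $|\ell_k|\le S$. That series equals $(1-pz+qz^2)\sum_k\ell_kz^k$ and so vanishes at the parameter. This would make $\lambda$ interior to $M$.

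Condition \eqref{eq:bands} is open for $p>0$. We may therefore assume that $\lambda\in\Gamma$ is simple, with $\cF(\lambda)=\{F\}$. Let $r\ge0$ be least with $n^rp>1+C/n$. By \eqref{eq:bands},
\begin{equation}\label{eq:r}
  1+\frac Cn<n^rp<n-C.
\end{equation}
In particular $rp=O(1)$, so that
\begin{equation}\label{eq:sum}
  1+q+\cdots+q^i=n^i\bigl(1+O(1/n)\bigr)\qquad(0\le i\le r).
\end{equation}
We apply Theorem~\ref{thm:criterion} to
\[
  P(z):=h\sum_{i=0}^{r-1}(-1)^iz^{2i+1}+(-1)^rn\,z^{2r+1}.
\]
For a series $V$, write
\[
  e_i:=(-1)^i\ell_{2i}(V),\quad o_i:=(-1)^i\ell_{2i+1}(V),\quad
  \alpha_i:=(-1)^{i+1}V_{2i},\quad\beta_i:=(-1)^{i+1}V_{2i+1}.
\]
Then \eqref{eq:recurrence} becomes
\begin{equation}\label{eq:eo}
  e_i=qe_{i-1}-po_{i-1}-\alpha_i,\qquad o_i=qo_{i-1}+pe_i-\beta_i.
\end{equation}

\emph{The odd coefficients of $F$.} Take $V=F$. We claim that $\beta_i=0$ for $i<r$ and that $\beta_r\ge1$. Suppose, for some $i\le r$, that $\beta_l=0$ for $0\le l<i$ and $e_l\ge S$ for $0\le l\le i$. This holds for $i=0$, since $e_0=1$. By \eqref{eq:sizes}, \eqref{eq:sum} and \eqref{eq:eo},
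\[
  w_i:=o_i+\beta_i=p\sum_{l=0}^iq^{i-l}e_l=n^ip\bigl(1+O(1/n)\bigr).
\]

If $i<r$, then \eqref{eq:r} gives $p/2\le w_i\le1-C/(2n)<S$. Since $|o_i|\le A$, it follows that $\beta_i\in\{0,1\}$. Put $e':=qe_i-pw_i-h$, and note that $e'+h\ge0$. If $e'<S$, there is an integer $\alpha\in[0,h]$ with $|e'+h-\alpha|<S$. Extend $F|(2i+1)$ by the digits corresponding to $\beta_i=0$ and $\alpha_{i+1}=\alpha$. The last two values of the resulting word have modulus less than $S$, which is impossible. So $e'\ge S$, and
\[
  A\ge e_{i+1}\ge e'+p\beta_i\ge S+p\beta_i.
\]
By \eqref{eq:sizes}, $\beta_i=0$. Also $e_{i+1}\ge S$, so the induction continues.

For $i=r$, \eqref{eq:r} gives $w_r>A$, and hence $\beta_r\ge1$. This proves the claim. It follows that
\begin{equation}\label{eq:two}
  P+F\qquad\text{and}\qquad P-(-1)^rz^{2r+1}F
\end{equation}
are admissible, so both are addresses of $P(\lambda)$.

\emph{The coordinates of $P$.} Take $V=P$. Then $e_r=o_r=0$, all $\alpha_i$ vanish, $\beta_r=-n$, and $\beta_i=-h$ for $0\le i<r$. Solving \eqref{eq:eo} backwards gives
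\[
  qo_{i-1}=o_i-pe_i+\beta_i,\qquad qe_{i-1}=e_i+po_{i-1}.
\]
Each step divides the previous errors by $q$, and $n/q=1+O(p/n)$. Hence
\begin{equation}\label{eq:P}
  o_i(P)=-1+O(p/n),\qquad e_i(P)=O(p/n)\qquad(-1\le i<r).
\end{equation}
In particular, $\ell(P(\lambda))=-o_{-1}(P)=1+O(p/n)$. This estimate holds at all nearby parameters of $\Gamma$ as well. By \eqref{eq:sizes} and Lemma~\ref{lem:unobstructed}, the value of $P$ is unobstructed at each of them.

\emph{There are no other addresses.} Let $H$ be an address of $P(\lambda)$ and take $V=H-P$, which vanishes at $\lambda$. Then $\beta_i\ge0$ for $0\le i<r$, $\beta_r\ge1$, and all the remaining coefficients of $V$ are admissible. From $|\ell_k(H)|\le A$ and \eqref{eq:P} we get
\[
  |e_i|\le1+O(p/n)\quad(i\le r),\qquad
  o_i\ge-O(p/n)\quad(i<r),\qquad o_r\ge-A.
\]
For $0\le i\le r$, relations \eqref{eq:r}, \eqref{eq:sum} and \eqref{eq:eo} now give
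\[
  o_i+\beta_i\le p\sum_{l=0}^iq^{i-l}|e_l|\le n-C+O(1).
\]
So $\beta_i\le h$, and $V$ is admissible. Its first nonzero coefficient $V_k$ equals $\ell_k(V)$ and therefore has modulus $1$. Since $\lambda$ is simple, $V=\pm z^kF$, and $k\le2r+1$ because $\beta_r\ne0$.

If $k=2l+1$, then $o_l=-\beta_l=-1$. This forces $l=r$ and gives the second series in \eqref{eq:two}. If $k$ is even, then $F_{2r+1-k}\ne0$, so $k=0$ by the claim. The sign is positive, because $\beta_r$ is positive for both $V$ and $F$. This gives the first series in \eqref{eq:two}. Hence $P$ is double at $\lambda$, and $\lambda$ is a loop point by Theorem~\ref{thm:criterion}.

\emph{The imaginary axis.} By \cite[Proposition~6.1]{E}, the purely imaginary points of $\Mn$ are exactly those with $1<|c|\le\sqrt n$. The only boundary points on this axis are therefore $\pm\sqrt{-n}$. A short vertical segment centered at either point has one endpoint in the interior of $\Mn$ and the other outside $\Mn$. The same holds for its translate to $\Re c=n^{-i}/4$ when $i$ is large. Each such translate contains a boundary point that satisfies \eqref{eq:bands}. Since loop points form a closed set, the proof is complete.
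\end{proof}

\begin{remark}[What remains open]\label{rem:limits}
In both proofs, a size estimate shows that $H-P$ is admissible for every address $H$ of $P(\lambda)$. In the bands excluded by \eqref{eq:bands}, this estimate allows a coefficient of modulus $n$. The corresponding piece of the difference attractor may then cover $P(\lambda)$, and the doubled picture need not lie on the boundary. The same difficulty arises for small $n$ near the real axis. Theorem~\ref{thm:criterion} permits other polynomials $P$, but we do not know whether double polynomials exist at a dense set of the remaining boundary parameters.
\end{remark}

\end{document}
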